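# Hypomonotone normal cones and proximal smoothness: exact constants and a characterization of Hilbert spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a uniformly convex and uniformly smooth Banach space we find all convex functions $\psi$ for which $\psi$-hypomonotonicity of the normal cone implies proximal smoothness with a prescribed constant. We prove G. M. Ivanov's conjecture that the two properties can be equivalent only in a Hilbert space. If they are equivalent up to a factor $K$, we bound the Banach–Mazur distance to a Hilbert space; in infinite dimension the bound is $\sqrt K$, and it is optimal.

## 1. Introduction

Throughout, $X$ is a real uniformly convex and uniformly smooth Banach space with $\dim X\ge2$, unit sphere $S$, and moduli of convexity and smoothness $\delta_X$ and $\rho_X$. The closed ball with center $z$ and radius $r$ is $B_r(z)$. For $x\neq o$, $Jx$ is the unit functional with $\langle Jx,x\rangle=\|x\|$. Sets $A\subset X$ are nonempty and closed. We write $\rho(x,A)$ for the distance from $x$ to $A$, and $P_A(x)$ for the set of nearest points.

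**Definition 1** ([6]). A set $A$ is *proximally smooth with constant $R$*, written $A\in\Omega_{PS}(R)$, if $\rho(\cdot,A)$ is of class $C^1$ on $\{x:0<\rho(x,A)<R\}$.

**Definition 2.** The *normal cone* $N(x,A)$ at $x\in A$ consists of the $p\in X^*$ such that $\langle p,y-x\rangle\le o(\|y-x\|)$ as $y\to x$, $y\in A$.

**Definition 3** ([7]). Let $\psi:[0,\infty)\to[0,\infty)$. We write $A\in\Omega_N^\psi(R)$ if
$$\langle p_2-p_1,x_2-x_1\rangle\ge-R\,\psi\big(\|x_2-x_1\|/R\big)\tag{1}$$
for all $x_1,x_2\in A$ and all unit functionals $p_i\in N(x_i,A)$.

**Remark 1.** We refer to the arXiv version of [7]. There (1) is imposed only for $\|x_1-x_2\|\le\varepsilon$, with $\varepsilon$ depending on $A$. Read literally, this admits every two-point set, so the inclusion $\Omega_N^\psi(R)\subset\Omega_{PS}(R)$ could never hold. The proof of that inclusion in [7] applies (1) at distances up to $2R$. We therefore require (1) for all pairs.

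In a Hilbert space, $\Omega_{PS}(R)=\Omega_N^{\psi}(R)$ for $\psi(t)=t^2$; see [6, 13]. Banach space versions under power-type assumptions on the moduli go back to [5]. The closest earlier work is that of G. M. Ivanov.

Let $\mathfrak C$ be the class of convex functions $\psi:[0,\infty)\to[0,\infty)$ with $\psi(0)=0$, and let $\mathfrak M$ consist of its Lipschitz members. The *Figiel condition* says that $\psi(s)/s^2\le C\psi(t)/t^2$ for all small $0<t\le s$.

**Theorem A** ([7]). *Let $\psi\in\mathfrak M$.*

1. *$\Omega_{PS}(R)\subset\Omega_N^{k\psi}(R)$ for some $k>0$ if and only if $\rho_X=O(\psi)$ at zero.*
2. *$\Omega_N^{k\psi}(R)\subset\Omega_{PS}(R)$ for some $k>0$ if $\psi=O(\delta_X)$ at zero. Under the Figiel condition the converse holds.*
3. *If both inclusions hold, possibly with different $k$, then $X$ is isomorphic to a Hilbert space.*

Two conjectures are posed in [7]. The first says that a proximally smooth set satisfying (1) with a function $\psi\in\mathfrak M$ that violates the Figiel condition also satisfies (1) with some $Ct^2$. The second says that $\Omega_{PS}(R)=\Omega_N^\psi(R)$ only for a Hilbert space and $\psi(t)=t^2$.

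In this paper we replace part 2 by an exact criterion, make parts 1 and 3 quantitative, and settle both conjectures.

## 2. Main results

Following [9], let
$$\varphi^+(t)=\sup\{1-\langle Ju,w\rangle:\ u,w\in S,\ \|u-w\|\le t\}.$$
Put
$$\kappa^-=\liminf_{t\to0}\frac{8\delta_X(t)}{t^2},\qquad \kappa^+=\limsup_{t\to0}\frac{2\varphi^+(t)}{t^2},\qquad c(\psi)=\liminf_{t\to0}\frac{\psi(t)}{t^2}.$$
The Day–Nordlander theorem [12] and the inequality $\varphi^+(t)\ge t^2/2$ from [9] give $\kappa^-\le1\le\kappa^+$. Also, $\kappa^+<\infty$ if and only if $\rho_X(\tau)=O(\tau^2)$ [9].

Let $\Gamma_X(t)$ be the supremum of $-\langle p_2-p_1,x_2-x_1\rangle$ over all $A\in\Omega_{PS}(1)$ and all $x_i,p_i$ as in (1) with $\|x_1-x_2\|=t$. Thus $\Omega_{PS}(R)\subset\Omega_N^\psi(R)$ exactly when $\psi\ge\Gamma_X$.

**Theorem 1.** $\displaystyle\lim_{t\to0}\Gamma_X(t)/t^2=\kappa^+$.

For the opposite inclusion we have a complete answer.

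**Theorem 2.** *For $\psi\in\mathfrak C$ and $R,r>0$ the following statements are equivalent:*

1. $\Omega_N^\psi(R)\subset\Omega_{PS}(r)$;
2. *$r\,c(\psi)\le R\,\kappa^-$ and $R\,\psi(2r/R)\le4r$.*

*In particular, $\Omega_N^\psi(R)\subset\Omega_{PS}(R)$ if and only if*
$$\liminf_{t\to0}\frac{\psi(t)}{t^2}\le\liminf_{t\to0}\frac{8\delta_X(t)}{t^2}\qquad\text{and}\qquad\psi(2)\le4.$$

For comparison, the sufficient condition used in [7] is $\psi\le2\delta_X$ on all of $[0,2]$. For $\psi(t)=t^2$ and $\kappa^->0$, Theorem 2 shows that the best constant of proximal smoothness is $\kappa^-R$. In $\ell_p$ with $1<p\le2$ this is $(p-1)R$.

**Corollary 1.** *Let $\psi\in\mathfrak C$. Then $\Omega_N^{k\psi}(R)\subset\Omega_{PS}(R)$ for some $k>0$ if and only if either $c(\psi)=0$, or $c(\psi)<\infty$ and $\kappa^->0$.*

The converse in part 2 of Theorem A is stated in [7] for all $\psi\in\mathfrak M$, but it is proved there under the Figiel condition. That condition cannot be dropped: take $X=\ell_4$ and $\psi(t)=t^3$ near zero.

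Let $d(X)$ be the infimum of the numbers $D$ for which some Hilbert norm satisfies $|x|\le\|x\|\le D|x|$ on $X$.

**Theorem 3.** *Let $\psi:[0,\infty)\to[0,\infty)$ be arbitrary, and suppose that*
$$\Omega_N^{k_1\psi}(R)\subset\Omega_{PS}(R)\subset\Omega_N^{k_2\psi}(R),\qquad k_1,k_2>0.$$
*Then $K=k_2/k_1\ge1$, and the following hold.*

1. *If $\dim X=\infty$, then $d(X)\le\sqrt K$. This bound is optimal for every $K$, even for $\psi(t)=t^2$.*
2. *In any dimension, $d(X)\le\sqrt K\,\min\{\sqrt{10},\,1+40(K-1)\}$.*

We do not know whether the extra factor in part 2 can be removed in finite dimension.

**Theorem 4.** *If $\Omega_{PS}(R)=\Omega_N^\psi(R)$ for some function $\psi$, then $X$ is isometric to a Hilbert space. In a Hilbert space, a function $\psi\in\mathfrak C$ gives this equality if and only if*
$$\psi(t)\ge t^2\ \text{ on }[0,2],\qquad\psi(2)=4,\qquad c(\psi)=1.$$

This proves the second conjecture as regards the space. As regards the function, $t^2$ is the least solution on $[0,2]$ but not the only one. Another solution equals $t^2$ for $t\le1$ and $3t-2$ for $t\ge1$.

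The main tool for Theorem 2 is that a quadratic bound along one sequence of scales propagates to all small scales, with the same constant.

**Theorem 5.** *Let $\psi\in\mathfrak C$ and $c=c(\psi)<\infty$. There are $\eta,C>0$, depending only on $\psi$, with the following property. If $A\in\Omega_N^\psi(1)$, $x,y\in A$, $L=\|y-x\|\le\eta$, and $p\in N(x,A)$ is a unit functional, then*
$$\langle p,y-x\rangle\le\tfrac c2\big(1+C\sqrt L\big)L^2.$$

The first conjecture is false in general, but it has a true replacement.

**Corollary 2.**

1. *If $\psi\in\mathfrak C$ and $c(\psi)<\infty$, then $\Omega_N^\psi(R)\subset\Omega_N^{Ct^2}(R)$ for some $C$.*
2. *If $\rho_X(\tau)\ne O(\tau^2)$, then the first conjecture of [7] fails in $X$.*

Several ingredients come from earlier work.

- The function $m$ in Section 5 is the modulus of nonconvexity of Balashov and Repovš [3]. They related it to proximal smoothness and to second-order behaviour at zero.
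- Distances along chords and iterated midpoints are used for proximally smooth sets in [8].
- The alternative "curvature or bottleneck" in Section 6 is known for the reach of subsets of Euclidean space [1, 11].
- The relation between $\kappa^-$ and Euclidean structure was studied by Senechalle, Rakov, and M. Ivanov and Troyanski; see [10]. We claim no novelty for the rigidity of the extremal case $\kappa^-=\kappa^+=1$, or for the classical idea of obtaining a Hilbert norm from a Hessian. The estimates we need are proved in Section 8.

## 3. Preliminaries

We use the following description of proximally smooth sets; see [2] and [7, Section 3].

**Theorem B.** *$A\in\Omega_{PS}(r)$ if and only if*
$$\|x+ru-y\|\ge r\quad\text{for all }x,y\in A\text{ and all }u\in S\text{ with }Ju\in N(x,A).\tag{2}$$
*In this case $P_A$ is single-valued and continuous on $\{z:\rho(z,A)<r\}$.*

We also need four standard facts.

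**(P1)** The points that have a nearest point in $A$ are dense in $X$ [14]. If $z\notin A$ and $x\in P_A(z)$, then $J(z-x)\in N(x,A)$.

**(P2)** For $x\ne o$,
$$\|x+y\|\le\|x\|+\langle Jx,y\rangle+2\|x\|\rho_X(\|y\|/\|x\|).$$
Hence $\alpha:=1-\langle Ju,w\rangle\le2\rho_X(\|u-w\|)$ for $u,w\in S$. So for $w$ near $u$ we can write
$$w=(1-\alpha)u+\ell v,\qquad v\in S\cap\ker Ju,\qquad \ell=(1+o(1))\|u-w\|,\tag{3}$$
where $o(1)$ is uniform as $\|u-w\|\to0$.

**(P3)** If $\|a_k\|\to\alpha>0$, $\|b_k\|\to\beta>0$ and $\liminf\|a_k+b_k\|\ge\alpha+\beta$, then $a_k/\alpha-b_k/\beta\to o$. This is uniform convexity.

**(P4)** The set $A_0=\{x:\|x\|\ge1\}$ belongs to $\Omega_{PS}(1)$, and $-Ju\in N(u,A_0)$ for $u\in S$.

**Lemma 1.** *If $A\in\Omega_{PS}(r)$ and $r'<r$, then $A\cap B_{r'}(z)$ is path connected for every $z$.*

*Proof.* Let $y\in A\cap B_{r'}(z)$. For $w\in[z,y]$ we have $\rho(w,A)\le r'$ and
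$$\|P_A(w)-z\|\le\|w-y\|+\|w-z\|\le r'.$$
So $P_A([z,y])$ is a path in $A\cap B_{r'}(z)$ from $P_A(z)$ to $y$. ∎

**Lemma 2.**

1. *If $0<\gamma<\kappa^-$, then $1-\langle Ju,w\rangle\ge\frac\gamma2\|u-w\|^2$ whenever $u\in S$, $\|w\|\le1$ and $\|u-w\|$ is less than a positive constant depending on $\gamma$.*
2. *If $\gamma>\kappa^-$, there are arbitrarily close $u,w\in S$ with $1-\langle Ju,w\rangle<\frac\gamma2\|u-w\|^2$.*

*Proof.* 1. Fix $\gamma'\in(\gamma,\kappa^-)$, so that $\gamma'<1$. Let $L=\|u-w\|<1$ be so small that $\delta_X(t)\ge\gamma't^2/8$ on $[0,L]$. Define
$$w_0=w,\qquad L_k=\|w_k-u\|,\qquad w_{k+1}=\frac{u+w_k}2+\frac{\gamma'L_k^2}8u.$$
By induction, $\|w_k\|\le1$ and $|L_{k+1}-L_k/2|\le L_k^2/8$. Hence $L_{k+1}\le\frac58L_k$ and
$$2^kL_k\ge L\prod_j(1-L_j/4)\ge L(1-L).$$
The numbers $a_k=1-\langle Ju,w_k\rangle$ are nonnegative and satisfy $a_k=2a_{k+1}+\gamma'L_k^2/4$. Therefore
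$$a_0\ge\frac{\gamma'}4\sum_k2^kL_k^2\ge\frac{\gamma'}2L^2(1-L)^2,$$
which suffices for small $L$.

2. Fix $\gamma'\in(\kappa^-,\gamma)$. For arbitrarily small $t$ there are $x,y\in S$ with $\|x-y\|=t$ whose midpoint $z$ satisfies $1-\|z\|<\gamma't^2/8$. Put $u=z/\|z\|$. One of $x,y$, call it $w$, has $\langle Ju,w\rangle\ge\|z\|$. Then $1-\langle Ju,w\rangle<\gamma't^2/8$, while $\|u-w\|=t/2+O(t^2)$. ∎

## 4. Proof of Theorem 1

**Upper bound.** Let $A\in\Omega_{PS}(1)$, $x,y\in A$, $u\in S$ and $Ju\in N(x,A)$. Put $w=y-x$ and $t=\|w\|$.

Suppose $\langle Ju,w\rangle>0$. Then $\|u-\theta w\|<1$ for small $\theta>0$, while $\|u-w\|\ge1$ by (2). So $u-\theta w\in S$ for some $\theta\in(0,1]$, and $\theta\langle Ju,w\rangle\le\varphi^+(\theta t)$. Thus, in all cases,
$$\langle Ju,y-x\rangle\le t^2\sup_{0<s\le t}\varphi^+(s)/s^2.$$
Adding two such inequalities gives $\limsup\Gamma_X(t)/t^2\le\kappa^+$.

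**Lower bound.** Suppose $\Gamma_X(t_n)\le\gamma t_n^2$ for some sequence $t_n\to0$. We show that $\kappa^+\le\gamma$. By (P4),
$$\langle Ja'-Ja,a'-a\rangle\le\gamma t_n^2\qquad\text{if }a,a'\in S,\ \|a'-a\|=t_n.\tag{4}$$

Fix $u\in S$, $v\in S\cap\ker Ju$ and $L>0$. Put $f(s)=\|u+sv\|\ge1$ and $a(s)=(u+sv)/f(s)$. The function $f$ is convex and $C^1$, with $f'(s)=\langle Ja(s),v\rangle$ and $f'(0)=0$. On $[0,L]$,
$$0\le f'\le\frac{f(2L)-1}{L}\le\omega:=\frac{2\rho_X(2L)}L.$$

Let $0\le s<s'\le L$, $a=a(s)$ and $a'=a(s')$. Then $\|a'-a\|\le(1+\omega)(s'-s)$, and
$$\begin{aligned}(s'-s)\big(f'(s')-f'(s)\big)&=f(s')\big(1-\langle Ja,a'\rangle\big)+f(s)\big(1-\langle Ja',a\rangle\big)\\&\le(1+L)\langle Ja'-Ja,a'-a\rangle.\end{aligned}$$
If $\|a'-a\|=t_n$, these inequalities and (4) give
$$f'(s')-f'(s)\le\gamma(1+L)(1+\omega)^2(s'-s).$$

Starting from $0$, make such steps inside $[0,L]$ for as long as possible. The process stops at a point $s_n$ with $\|a(L)-a(s_n)\|<t_n$. Since $a(\cdot)$ is continuous and injective, $s_n\to L$. Summing over the steps and letting $n\to\infty$, we get $f'(L)\le\gamma(1+L)(1+\omega)^2L$.

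Consequently $f(L)-1\le(\gamma+o(1))L^2/2$ as $L\to0$, uniformly in $u$ and $v$. For $w$ as in (3) we have $1=(1-\alpha)f\big(\ell/(1-\alpha)\big)$, so
$$\alpha\le f\Big(\frac{\ell}{1-\alpha}\Big)-1\le(\gamma+o(1))\frac{\|u-w\|^2}2.$$
Hence $\kappa^+\le\gamma$. ∎

## 5. Proof of Theorem 5

**Auxiliary results**

Fix $\psi\in\mathfrak C$ with $c=c(\psi)<\infty$, and fix $A\in\Omega_N^\psi(1)$. The function $\psi$ is continuous and $\psi(t)/t$ is nondecreasing. Since $c<\infty$, we have $\psi(t)=o(t)$ at zero. Define the nondecreasing function
$$m(L)=\sup\Big\{\rho\Big(\frac{x+y}2,A\Big):\ x,y\in A,\ \|x-y\|\le L\Big\}.$$

**Lemma 3.** *For all $L>0$ and all integers $N\ge1$,*
$$m(L)\le\frac{\psi(2L)}2,\qquad m(L)\le\frac{N^2}2\,\psi\Big(\frac L{2N}+\psi(2L)\Big).$$

*Proof.* Both bounds are nondecreasing in $L$. So it suffices to consider $x,y\in A$ with $y=x+Lv$, $v\in S$. Put $z(s)=x+sv$ and $g(s)=\rho(z(s),A)$ for $s\in[0,L]$. The function $g$ is 1-Lipschitz and vanishes at $0$ and $L$. Below, $s$ and $s'$ are points of $(0,L)$ at which $g$ is differentiable.

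Let $g(s)>0$. By (P1), choose $z_k\to z(s)$ and $x_k\in P_A(z_k)$, and put $p_k=J(z_k-x_k)\in N(x_k,A)$. Apply (P2) to $z_k-x_k$ and $\tau v$. It shows that every limit point $\lambda$ of $\langle p_k,v\rangle$ satisfies
$$g(s+\tau)\le g(s)+\lambda\tau+2g(s)\rho_X\big(|\tau|/g(s)\big)$$
for small $\tau$ of either sign. Hence $\langle p_k,v\rangle\to g'(s)$.

Let $s'>s$ and $g(s')>0$, with corresponding $z_k',x_k',p_k'$. Since $J$ is monotone,
$$\langle p_k'-p_k,z_k'-z_k\rangle\ge\langle p_k'-p_k,x_k'-x_k\rangle\ge-\psi(\|x_k'-x_k\|).$$
In the limit,
$$(s'-s)\big(g'(s)-g'(s')\big)\le\psi\big(s'-s+g(s)+g(s')\big).\tag{5}$$

Let $(a,b)$ be the component of $\{g>0\}$ that contains $s$. There are points $s'\uparrow b$ with $g'(s')<0$. Using them in (5), and arguing symmetrically at $a$, we get
$$g'(s)\le\frac{\psi(b-s+g(s))}{b-s},\qquad -g'(s)\le\frac{\psi(s-a+g(s))}{s-a}.\tag{6}$$
Here $g(s)\le\min\{s-a,b-s\}$. Also $g'(s)=0$ whenever $g(s)=0$. So $|g'|\le\omega:=\psi(2L)/L$ almost everywhere, and $g\le\omega L/2$. This is the first bound.

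Put $h=L/(2N)$ and $\beta=\psi(h+\omega L)$. We claim that
$$h\big(g'(s)-g'(s+h)\big)\le\beta\qquad\text{for almost all }s\in[0,L-h].\tag{7}$$
If $g(s)$ and $g(s+h)$ are both positive, this follows from (5). If both vanish, the left side is zero. If $g(s)>0=g(s+h)$, then $b-s\le h$ and $g(s)\le\omega(b-s)$, so (6) gives
$$hg'(s)\le h\,\frac{\psi((1+\omega)(b-s))}{b-s}\le\psi((1+\omega)h)\le\beta.$$
The remaining case is symmetric.

Integrating (7) over $[(j-1)h,jh]$ gives
$$2g(jh)-g((j-1)h)-g((j+1)h)\le\beta.$$
So the sequence $g(jh)-\beta j(2N-j)/2$ is convex, and it vanishes at $j=0$ and $j=2N$. At $j=N$ we obtain $g(L/2)\le\beta N^2/2$. ∎

**Lemma 4.** *If $0<m(L)\le L/12$ and $L'=L/2+3m(L)$, then $m(L)\le4m(L')$.*

*Proof.* Let $x,y\in A$ with $\|x-y\|\le L$. Put $z=(x+y)/2$ and $D=\rho(z,A)$, and let $0<\varepsilon<m(L)/2$.

Choose $w\in A$ with $\|w-z\|\le D+\varepsilon$. Then $\|w-x\|,\|w-y\|\le L'$. So there are $x',y'\in A$ within $m(L')+\varepsilon$ of $(x+w)/2$ and $(y+w)/2$, respectively.

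Since $L'\le L$, we have $m(L')+\varepsilon\le\frac32m(L)$, and hence $\|x'-y'\|\le L'$. Thus $(x'+y')/2$ is within $m(L')$ of $A$. It is also within $m(L')+\varepsilon$ of $(z+w)/2$. Therefore
$$D\le\frac{D+\varepsilon}2+2m(L')+\varepsilon.$$
Letting $\varepsilon\to0$ gives $D\le4m(L')$. ∎

**Lemma 5.** *There is $\eta>0$, depending only on $\psi$, such that*
$$m(L)\le\frac c8\big(1-5\sqrt{cL}\big)^{-2}L^2\qquad\text{for }L\le\eta.$$

*Proof.* Fix $\gamma>c$. We first show that
$$m(L)\le\gamma L^2/8\quad\text{on intervals }[\ell,2\ell]\text{ with arbitrarily small }\ell>0.\tag{8}$$
Choose $\gamma_1>c$, $\varepsilon\in(0,1)$ and $M>0$ with $\gamma_1\big(\frac1{1-\varepsilon}+\frac1M\big)^2\le\gamma$. There are arbitrarily small $t$ with $\psi(t)\le\gamma_1t^2$ and $\psi(8Mt)\le\varepsilon t$. For $L\in[2Mt,4Mt]$ put $N=\lceil L/(2(1-\varepsilon)t)\rceil$. Then
$$\frac L{2N}+\psi(2L)\le t,\qquad Nt\le\frac L2\Big(\frac1{1-\varepsilon}+\frac1M\Big).$$
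Lemma 3 now gives (8).

Choose $\eta$ so that $5\sqrt{c\eta}\le1/2$ and $\psi(2L)\le L/6$ for $L\le\eta$. By Lemma 3, $m(L)\le L/12$ for these $L$. Let $L\le\eta$ and $m(L)>0$. Define
$$L_0=L,\qquad m_k=m(L_k),\qquad L_{k+1}=L_k/2+3m_k.$$
Then $L_k/2\le L_{k+1}\le3L_k/4$. By Lemma 4, $m_{k+1}\ge m_k/4>0$. Hence
$$\frac{L_{k+1}}{\sqrt{m_{k+1}}}\le\frac{L_k}{\sqrt{m_k}}+6\sqrt{m_k}\le\frac{L_k}{\sqrt{m_k}}+\sqrt{3L_k}.$$
Moreover, $\sum_k\sqrt{3L_k}\le13\sqrt L$. The sequence $(L_k)$ meets every interval $[\ell,2\ell]$ with $2\ell<L$. So (8) yields
$$\sqrt{8/\gamma}\le\frac L{\sqrt{m(L)}}+13\sqrt L.$$
Let $\gamma\downarrow c$. For $c=0$ we reach a contradiction, so $m$ vanishes on $(0,\eta]$. For $c>0$ we obtain the stated bound, because $13/\sqrt8<5$. ∎

**Proof of the main assertion**

Decrease $\eta$ so that $4c\eta<1$, and let $0<L=\|y-x\|\le\eta$. Take any $\gamma$ with
$$c\big(1-5\sqrt{cL}\big)^{-2}<\gamma\le1/L.$$
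Put $y_0=y$ and $L_k=\|y_k-x\|$. By Lemma 5 we can choose, successively, points $y_{k+1}\in A$ within $\gamma L_k^2/8$ of $(x+y_k)/2$. Then
$$\tfrac38L_k\le L_{k+1}\le\tfrac12L_k(1+\gamma L_k/4)\le\tfrac58L_k.$$
It follows that $2^kL_k\le Le^{\gamma L}$. Also
$$\langle p,y_k-x\rangle\le2\langle p,y_{k+1}-x\rangle+\gamma L_k^2/4.$$
Iterating, we get
$$\langle p,y-x\rangle\le2^n\langle p,y_n-x\rangle+\frac\gamma2L^2e^{2\gamma L}.$$
Since $p\in N(x,A)$ and $2^nL_n$ is bounded, the first term on the right has upper limit at most zero. Letting $\gamma$ decrease to $c(1-5\sqrt{cL})^{-2}$ completes the proof. ∎

## 6. Proof of 2 ⇒ 1 in Theorem 2

Replacing $A$ by $A/r$ and $\psi(t)$ by $\frac Rr\psi(\frac rRt)$ reduces Theorem 2 to the case $R=r=1$. So let $c=c(\psi)\le\kappa^-$, $\psi(2)\le4$ and $A\in\Omega_N^\psi(1)$. Since $\psi$ is convex and $\psi(t)=o(t)$,
$$\psi(t)<2t\qquad\text{for }0<t<2.\tag{9}$$

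**Auxiliary results**

**Lemma 6.** *For every $r_1\in(0,1)$ there is $\eta>0$ such that the inequality in (2) holds whenever $0<r\le r_1$ and $\|y-x\|\le\eta$.*

*Proof.* The balls $B_r(x+ru)$ increase with $r$, so we may take $r=r_1$. Suppose that $\|x+r_1u-y\|<r_1$. Then $\langle Ju,y-x\rangle>0$. If $c=0$, this contradicts Theorem 5 when $\|y-x\|$ is small.

If $c>0$, choose $\gamma\in(r_1c,c)$. Part 1 of Lemma 2, applied to $w=u-(y-x)/r_1$, gives
$$\langle Ju,y-x\rangle\ge\frac{\gamma}{2r_1}\|y-x\|^2$$
when $\|y-x\|$ is small. Since $\gamma/r_1>c$, this again contradicts Theorem 5. In both cases the required smallness does not depend on $x,y,u$. ∎

**Proof of the main assertion**

The ball $B_r(x+ru)$ lies in $B_{2r}(x)$. So Lemma 6 shows that (2) holds for small $r$. Let $r_0>0$ be the supremum of the $r$ for which (2) holds, and suppose that $r_0<1$. By continuity, (2) holds for $r_0$. Fix $r_1\in(r_0,1)$ and the corresponding $\eta$ from Lemma 6.

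There are numbers $r_k\in(r_0,r_1)$ with $r_k\to r_0$, points $x_k,y_k\in A$, and vectors $u_k\in S$ such that
$$Ju_k\in N(x_k,A),\qquad\|x_k+r_ku_k-y_k\|<r_k.$$
By Lemma 6, $\|x_k-y_k\|>\eta$. Put $z_k=x_k+r_0u_k$. Then $\rho(z_k,A)=r_0$ and $\|z_k-y_k\|\to r_0$. Passing to a subsequence, we assume that $\|x_k-y_k\|\to\ell\le2r_0$.

**The case $\ell<2r_0$.** Fix $\tau\in(0,1)$ and put
$$z_k'=(1-\tau)z_k+\tau\frac{x_k+y_k}2,\qquad r'=r_0-\frac{\tau(2r_0-\ell)}4<r_0.$$
The upper limits of $\|z_k'-x_k\|$ and $\|z_k'-y_k\|$ are at most $(1-\tau)r_0+\tau\ell/2<r'$. So for large $k$ both $x_k$ and $y_k$ lie in $A\cap B_{r'}(z_k')$.

By Lemma 1, this set contains a point $a$ with $\|a-x_k\|=\eta$. For large $k$ it satisfies $r_0\le\|z_k-a\|\le r_0+2\tau r_0$. Letting $\tau\to0$ and passing to a subsequence, we obtain $a_k\in A$ with
$$\|a_k-x_k\|=\eta,\qquad\|z_k-a_k\|\to r_0.$$
By Lemma 6,
$$\|(z_k-a_k)+(r_1-r_0)u_k\|=\|x_k+r_1u_k-a_k\|\ge r_1.$$
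Now (P3) gives $x_k-a_k=z_k-a_k-r_0u_k\to o$. This contradicts $\|a_k-x_k\|=\eta$.

**The case $\ell=2r_0$.** Applying (P3) to $z_k-x_k$ and $y_k-z_k$ gives $y_k-z_k-r_0u_k\to o$. By (P1), choose $w_k$ and $y_k'\in P_A(w_k)$ with $w_k-(z_k+y_k)/2\to o$. Then
$$w_k-z_k-\tfrac{r_0}2u_k\to o,\qquad\|y_k'-w_k\|\le\|y_k-w_k\|\to\tfrac{r_0}2,\qquad\|y_k'-z_k\|\ge r_0.$$
Hence $\|y_k'-w_k\|\to r_0/2$. Applying (P3) to $y_k'-w_k$ and $w_k-z_k$, we get
$$y_k'-w_k-\tfrac{r_0}2u_k\to o,\qquad y_k'-x_k-2r_0u_k\to o.$$
The unit functionals $q_k=J(w_k-y_k')\in N(y_k',A)$ therefore satisfy $\langle q_k,u_k\rangle\to-1$. So
$$\langle q_k-Ju_k,\,y_k'-x_k\rangle\to-4r_0,\qquad\|y_k'-x_k\|\to2r_0.$$
By (1), $\psi(2r_0)\ge4r_0$. This contradicts (9).

Thus $r_0\ge1$, and $A\in\Omega_{PS}(1)$ by Theorem B. ∎

## 7. Proof of 1 ⇒ 2 in Theorem 2

**Auxiliary results**

**Lemma 7.** *If $\psi:[0,\infty)\to[0,\infty)$ is any function with $c(\psi)>\kappa^-$, then $\Omega_N^\psi(1)\not\subset\Omega_{PS}(1)$.*

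*Proof.* Fix $\kappa^-<\gamma<\gamma_1<c(\psi)$. Apply part 2 of Lemma 2 with a constant between $\kappa^-$ and $\gamma$, and use (3). We get $u,w\in S$ with $w=(1-\alpha)u+\ell v$ and $\alpha<\gamma\ell^2/2$, where $\ell$ and $\|u-w\|$ are as small as we please. Consider the parabolic arc
$$A=\{\sigma(s):0\le s\le\ell\},\qquad\sigma(s)=u+sv-\frac{\gamma s^2}2u.$$

Let $p\in N(\sigma(s),A)$ be a unit functional and let $s'\in[0,\ell]$. By the definition of the normal cone, $(s'-s)\langle p,\sigma'(s)\rangle\le0$. Hence
$$\langle p,\sigma(s')-\sigma(s)\rangle\le\frac\gamma2(s'-s)^2\le\frac{\gamma}{2(1-\gamma\ell)^2}\|\sigma(s')-\sigma(s)\|^2.$$
For small $\ell$ we have $\gamma(1-\gamma\ell)^{-2}\le\gamma_1$, and $\psi(t)\ge\gamma_1t^2$ for $t\le\operatorname{diam}A$. So $A\in\Omega_N^\psi(1)$.

On the other hand, $J(-u)\in N(u,A)$. So (2) with $r=1$ would force $\|\sigma(\ell)\|\ge1$. But with $\beta=\gamma\ell^2/2-\alpha\in(0,1)$ we have
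$$\sigma(\ell)=w-\beta u=(1-\beta)w+\beta(w-u),$$
and this vector has norm less than $1$. ∎

**Proof of the main assertion**

Let $\Omega_N^\psi(1)\subset\Omega_{PS}(1)$. By Lemma 7, $c(\psi)\le\kappa^-$.

Suppose that $\psi(2)>4$. By continuity, $\psi(t)\ge2t$ for some $t\in(0,2)$. Then every set $\{x,x+tu\}$ with $u\in S$ belongs to $\Omega_N^\psi(1)$. Its normal cone at $x$ is $X^*$, and $\|x+u-(x+tu)\|<1$. So it violates (2) with $r=1$, a contradiction. ∎

Corollary 1 follows by applying Theorem 2 to $k\psi$.

## 8. Proofs of Theorems 3 and 4 and of Corollary 2

**Auxiliary results**

In Lemmas 8 and 9 we assume that $\kappa^->0$ and $\kappa^+\le K\kappa^-$. Then $1/K\le\kappa^-\le1\le\kappa^+\le K$. Since $\rho_X(\tau)=O(\tau^2)$, the map $J$ is Lipschitz on $S$. By Lemma 2 and the definition of $\kappa^+$, for distinct $u,w\in S$,
$$\kappa^--o(1)\le\frac{2(1-\langle Ju,w\rangle)}{\|u-w\|^2}\le\kappa^++o(1)\qquad\text{as }\|u-w\|\to0.\tag{10}$$

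**Lemma 8.** *For every $u\in S$ there is a quadratic form $Q$ on $\ker Ju$ such that*
$$\kappa^-\|v\|^2\le Q(v)\le\kappa^+\|v\|^2.\tag{11}$$
*If $\dim X=\infty$, there is such a form on all of $X$.*

*Proof.* By Tychonoff's theorem, a subspace carries such a form as soon as all its finite-dimensional subspaces do. Let $E\subset\ker Ju$ be finite-dimensional, and put $G=E\oplus\mathbb Ru$.

By Alexandrov's theorem and homogeneity, there are $u_k\in S\cap G$ with $u_k\to u$ at which the norm of $G$ is twice differentiable. Let $Q_k$ be its Hessian at $u_k$. For $v\in G\cap\ker Ju_k$, the point $w=(u_k+sv)/\|u_k+sv\|$ satisfies
$$1-\langle Ju_k,w\rangle=\tfrac{s^2}2Q_k(v)+o(s^2),\qquad\|w-u_k\|=|s|\,\|v\|+o(s).$$
By (10), $Q_k$ satisfies (11) on $G\cap\ker Ju_k$. The forms $v\mapsto Q_k(v-\langle Ju_k,v\rangle u_k)$ on $E$ have a limit point, and this limit point satisfies (11).

If $\dim X=\infty$, every finite-dimensional subspace $E$ lies in some $\ker Ju$. Indeed, take $z\notin E$ and normalize $z-P_E(z)$. ∎

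**Lemma 9.** *If $u\in S$, $v\in\ker Ju$, $\alpha\in\mathbb R$ and $\alpha^2+\|v\|^2=1$, then*
$$\big|\,\|\alpha u+v\|-1\big|\le9(K-1).$$

*Proof.* Work in a plane containing $u$ and $v$. Parametrize its unit circle by arc length in the norm of $X$, as $x(s)$ with $x(0)=u$. The tangent $y=x'$ is a unit vector spanning the kernel of $Jx$ in this plane. Hence $y$, $Jy$ and $b=\langle Jy,x\rangle$ are Lipschitz functions of $s$. The identities below hold almost everywhere.

Write $y'=-\kappa x+\tau y$. Then
$$1-\langle Jx(s),x(s+h)\rangle=\kappa h^2/2+o(h^2),$$
so $\kappa^-\le\kappa\le\kappa^+$ by (10). Differentiating $\|y\|=1$ gives $\langle Jy,y'\rangle=0$. Therefore $\tau=\kappa b$, and
$$y'=-\kappa(x-by),\qquad\|y'\|\ge|\langle Jx,y'\rangle|=\kappa.$$

Differentiating $\langle Jy,y\rangle=1$ gives $\langle(Jy)',y\rangle=0$. Apply (10) to $y(s)$ and $y(s+h)$ in both orders and add. This gives $\langle(Jy)',y'\rangle\ge\kappa^-\|y'\|^2$. Since $x=by-y'/\kappa$, we obtain
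$$b'=1+\langle(Jy)',x\rangle=1-\frac{\langle(Jy)',y'\rangle}\kappa\le1-\kappa^-\kappa\le1-K^{-2}.$$

The periodic function $\log|\det(x,y)|$ has derivative $\kappa b$, so $b$ has a zero. The unit circle of a normed plane has length at most $8$ (Gołąb's theorem [15]). By central symmetry, $b$ has a period of at most $4$. Integrating the bound on $b'$ forwards and backwards from a zero gives $|b|\le4(1-K^{-2})$. Hence
$$\|x''+x\|\le|1-\kappa|+\kappa|b|\le K-1+4K(1-K^{-2})\le9(K-1).$$
By variation of constants,
$$\|x(s)-u\cos s-y(0)\sin s\|\le9(K-1)\qquad\text{for }|s|\le\pi/2.$$
Up to sign, $\alpha u+v$ is one of the vectors $u\cos s+y(0)\sin s$ with $|s|\le\pi/2$. ∎

**Proof of Theorem 3**

We may take $R=1$. Lemma 7 and Theorem 1 give
$$k_1c(\psi)\le\kappa^-\le1\le\kappa^+\le k_2c(\psi).$$
So $0<c(\psi)<\infty$, $K\ge1$, $\kappa^->0$ and $\kappa^+\le K\kappa^-$. If $\dim X=\infty$, Lemma 8 gives $d(X)\le\sqrt K$.

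In any dimension, fix $u\in S$. Write vectors as $z=\alpha u+v$ with $v\in\ker Ju$, and put $n(z)=(\alpha^2+\|v\|^2)^{1/2}$. With $Q$ from Lemma 8, the form $\alpha^2+Q(v)$ lies between $\kappa^-n(z)^2$ and $\kappa^+n(z)^2$. It remains to compare $n$ with the norm.

Since $|\alpha|\le\|z\|$ and $\|v\|\le2\|z\|$, we have $n(z)/\sqrt5\le\|z\|\le\sqrt2\,n(z)$. Thus $d(X)\le\sqrt{10K}$. If $\varepsilon=9(K-1)\le1/2$, Lemma 9 gives
$$d(X)\le\sqrt K\,\frac{1+\varepsilon}{1-\varepsilon}\le\sqrt K\,\big(1+36(K-1)\big).$$
If $\varepsilon>1/2$, then $1+40(K-1)>\sqrt{10}$. This proves part 2.

**Optimality in part 1.** Let $K>1$ and $2<q<K+1$. Define $\lambda>0$ by $(1+\lambda)(q-1)=K$. Let $X$ be $\ell_2$ with the norm
$$\|x\|^2=|x|_2^2+\lambda|x|_q^2.$$
We have $\|x\|^2\le(1+\lambda)|x|_2^2$. We also use the inequality
$$|x+h|_q^2+|x-h|_q^2\le2|x|_q^2+2(q-1)|h|_q^2$$
from [4]. Together with the parallelogram law and the convexity of $|\cdot|_q^2$, these give
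$$\frac{\|h\|^2}{1+\lambda}\le\frac{\|x+h\|^2+\|x-h\|^2}2-\|x\|^2\le(q-1)\|h\|^2.\tag{12}$$
So $X$ is uniformly convex and uniformly smooth, and $\kappa^-\ge k_1:=1/(1+\lambda)$. By Theorem 2, $\Omega_N^{k_1t^2}(1)\subset\Omega_{PS}(1)$.

By (12), the function $s\mapsto\|u-sw\|^2-(q-1)s^2\|w\|^2$ is concave. For $u\in S$ it follows that
$$\|u-w\|^2\le1-2\langle Ju,w\rangle+(q-1)\|w\|^2.$$
Together with (2), this gives $\Omega_{PS}(1)\subset\Omega_N^{k_2t^2}(1)$ with $k_2=q-1$. Thus $k_2/k_1=K$.

Finally, suppose that a Hilbert norm satisfies $|x|\le\|x\|\le D|x|$. Averaging over signs, we get
$$n(1+\lambda)=\sum_{j=1}^n\|e_j\|^2\le D^2\,\mathbb E\Big|\sum_{j=1}^n\pm e_j\Big|^2\le D^2\big(n+\lambda n^{2/q}\big).$$
Letting $n\to\infty$ gives $d(X)^2\ge1+\lambda=K/(q-1)$. This tends to $K$ as $q\downarrow2$. ∎

**Proof of Theorem 4**

Theorem 3 with $K=1$ gives $d(X)=1$. So the parallelogram law holds in $X$.

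Now let $X$ be a Hilbert space, $\psi\in\mathfrak C$ and $R=1$. Then $\kappa^-=1$. By Theorem 2, $\Omega_N^\psi(1)\subset\Omega_{PS}(1)$ if and only if $c(\psi)\le1$ and $\psi(2)\le4$.

By (P4), the opposite inclusion forces $\psi(t)\ge t^2$ on $[0,2]$. Conversely, this inequality and convexity give $\psi(t)\ge\min\{t^2,2t\}$ for all $t$. By (2) and the triangle inequality, $\Gamma_X(t)\le\min\{t^2,2t\}$. Combining the two criteria proves the theorem. ∎

**Proof of Corollary 2**

1. Take $R=1$. For $\|x_1-x_2\|\le\eta$, apply Theorem 5 at $x_1$ and at $x_2$ and add. For larger distances, use the trivial bound $2\|x_1-x_2\|\le\frac2\eta\|x_1-x_2\|^2$.

2. Choose $t_n\downarrow0$ with $\rho_X(t_n)\le t_n/(n+1)!$, and put
$$\psi(t)=4\rho_X(t)+\sum_{n\ge1}\frac{\max\{t-t_n,0\}}{n!}.$$
Then $\psi\in\mathfrak M$. We have $\psi(t_n)\le6t_n/(n+1)!$ and $\psi(2t_n)\ge t_n/n!$, so the Figiel condition fails.

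By (2) and (P2), $\Gamma_X\le4\rho_X\le\psi$. Hence $A_0\in\Omega_{PS}(1)\cap\Omega_N^\psi(1)$. If $A_0$ belonged to some $\Omega_N^{Ct^2}(1)$, then (P4) would give $\kappa^+\le2C$. This would imply $\rho_X(\tau)=O(\tau^2)$, contrary to the hypothesis. ∎
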